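\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\low}{\mathrm{low}}

\title{\bf Sharp Confidence Sequences for Bounded Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The error level of a confidence sequence is the worst-case probability that a centered sum ever crosses a boundary. Stitching and mixtures bound this probability from above. We give matching upper and lower bounds for one-sided boundaries of every shape. When a variance bound is known, Bentkus' inequality extends from one sample size to an arbitrary boundary with the same constant $e^2/2$. For concave boundaries the constant is $1$, up to one lattice step. When the variance is estimated from the data, the worst-case probability for every concave boundary is exactly a crossing probability of the Poisson process. This identity fails without concavity, but it remains true up to a universal factor. As a consequence, we characterize the concave empirical Bernstein widths that a one-sided confidence sequence for a bounded mean can guarantee, however it is constructed.
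\end{abstract}

\section{Introduction}\label{sec:intro}
In A/B testing, adaptive Monte Carlo estimation and best arm identification, the analyst inspects the data as they arrive and stops when the estimate is accurate enough. The stopping rule needs error bars that hold at all sample sizes together, and any slack in those error bars is paid for in samples.

\begin{definition}
Let $Y_1,Y_2,\ldots$ have common conditional mean $\mu$ given the past. Intervals $\mathrm{CI}_n$ computed from $Y_1,\ldots,Y_n$ form a $1-\delta$ \emph{confidence sequence} if $\P(\mu\in\mathrm{CI}_n\text{ for all }n\ge1)\ge1-\delta$.
\end{definition}

For bounded observations, \citet{kz} built a confidence sequence from the inequality of \citet{bentkus2002,bentkus2004}, which is within a factor $e^2/2$ of the best possible tail bound. That guarantee concerns a single sample size. Their confidence sequence takes a union bound over geometric epochs and spends a further part of $\delta$ on the variance, and no optimality is proved for the result. We ask for the optimal error level of the whole sequence: given a boundary, how likely can a centered sum be to cross it?

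Our contributions are the following.
\begin{itemize}[leftmargin=*]\itemsep0em
\item With a known variance bound, we bound the crossing probability of \emph{any} boundary by $e^2/2$ times that of a two-point random walk, after rounding the boundary to the lattice of the walk (Theorem~\ref{thm:any}). Uniformity in time therefore costs nothing in Bentkus' constant. The bound that we use is never larger than the stitched Bentkus bound or an exponential mixture bound, and it can beat either by an unbounded factor.
\item For concave boundaries we replace $e^2/2$ by $1$ (Theorem~\ref{thm:concave}).
\item With the variance estimated from the data, we find the \emph{exact} worst-case crossing probability of every concave boundary (Theorem~\ref{thm:exact}). The resulting confidence sequence has a width guarantee that no method, betting included, can attain at a smaller level (Theorem~\ref{thm:cs}).
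\item We show that exactness fails without concavity, and that the same formula is correct up to a universal factor for all boundaries (Theorem~\ref{thm:emp-any}). In particular, we recover the missing factor in the empirical Bernstein inequality.
\end{itemize}

Section~\ref{sec:related} discusses earlier work, Section~\ref{sec:main} states the results, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:conclusion} lists what remains open. The proofs are in the appendices.

\section{Related Work}\label{sec:related}
The method of mixtures goes back to \citet{robbins1970} and earlier. \citet{howard2021} developed mixtures and stitching for general nonparametric problems. Their empirical Bernstein sequence rests on an inequality of \citet{fan2015}, and we adopt their variance process. They also prove that sub-Gaussian mixture boundaries are unimprovable, and their inverted stitching gives upper bounds for concave boundaries on a finite time range. \citet{chugg2025} give closed-form sequences for a different variance process. A mixture can be exact only on its own level curves; see \citet{christensen2024} for the related question of which Brownian boundaries have such a representation.

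Betting gives the tightest confidence sequences in current practice \citep{wsr2024,orabona2024}, and \citet{shekhar2023} study its near-optimality. \citet{ge2026} derive bets from Gaussian rejection probabilities, attain the limiting Gaussian width at a fixed horizon, and extend the construction to planned windows. For independent data and fixed $n$, Gaffke's interval was recently proved valid by Vlassis and Thomas; see \citet{ming2026}. These works do not determine the finite-sample level of a prescribed boundary.

Exponential bounds miss an unbounded factor \citep{talagrand1995}, which \citet{bentkus2002,bentkus2004} and \citet{pinelis2006} recover by comparison with binomial tails. The closest later result is that of \citet{kuchibhotla2024}, who proves Freedman-type inequalities with the constant $e^2/2$ for one threshold and one bound on the predictable variance. He points out that a Bentkus-type counterpart of the time-uniform exponential theory is lacking. The Bentkus-type e-values of \citet{mcr2026} are self-normalized but asymptotic. \citet{dzindzalieta2013} solves the extremal problem exactly for a constant boundary and increments in $[-1,1]$. To our knowledge, comparisons of this kind were not known for curved boundaries or for an empirical variance.

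\section{Sharp Confidence Sequences}\label{sec:main}
We first treat a known variance bound, then an estimated variance, and finally the confidence sequence for a bounded mean.

\paragraph{Assumptions.} Throughout, $X_1,X_2,\ldots$ are integrable and adapted to a filtration $(\F_i)$, with $\E[X_i|\F_{i-1}]\le0$, and $S_n=\sum_{i\le n}X_i$. We impose one of two conditions. The first is that, for constants $A,B>0$,
\begin{equation}\label{eq:known}
X_i\le B\quad\text{and}\quad\E[X_i^2|\F_{i-1}]\le A^2 .
\end{equation}
The second is that, for some $\F_{i-1}$-measurable predictions $\widehat X_i$,
\begin{equation}\label{eq:emp}
X_i-\widehat X_i\ge-1;\qquad\text{we then set}\quad V_n=\textstyle\sum_{i\le n}(X_i-\widehat X_i)^2 .
\end{equation}

\subsection{Bentkus' Inequality for an Arbitrary Boundary}
Put $a=A^2/B$ and $h=a+B$. Let $G,G_1,G_2,\ldots$ be i.i.d.\ with mean zero and values in $\{-a,B\}$, and let $T_n=\sum_{i\le n}G_i$. This walk satisfies~\eqref{eq:known}, and $T_n$ lies on the lattice $-na+h\mathbb Z$.

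Let $\cC$ be the cone of finite functions $f(x)=\int(x-t)_+^2\,\nu(dt)$ with $\nu\ge0$. Equivalently, $f(-\infty)=0$ and $f'$ is convex. Under~\eqref{eq:known}, the comparison of \citet{bentkus2004} and \citet{pinelis2006} states that
\begin{equation}\label{eq:onestep}
\E[f(x+X_i)|\F_{i-1}]\le\E f(x+G)\qquad(f\in\cC,\ x\in\R).
\end{equation}
At one sample size it yields Bentkus' bound $\tilde P_{2,n}(x)=\inf_{t<x}\E(T_n-t)_+^2/(x-t)^2$. For a boundary $u=(u_n)_{n\ge1}$ with values in $\R\cup\{\infty\}$, define
\[
\tilde P_2(u)=\sup_{N\ge1}\ \inf\ \E f_1(G),
\]
where the infimum is over $f_1,\ldots,f_N\in\cC$ such that, with $f_{N+1}=0$,
\begin{equation}\label{eq:cert}
f_n(u_n)\ge1\ \text{ if }u_n<\infty,\qquad f_n(x)\ge\min\{1,\E f_{n+1}(x+G)\}\ \text{ for all }x .
\end{equation}

\begin{thm}\label{thm:any}
Under~\eqref{eq:known}, every boundary $u$ satisfies
\[
\P\Big(\exists n\ge1:\max_{1\le t\le n}S_t\ge u_n\Big)\ \le\ \tilde P_2(u)\ \le\ \frac{e^2}{2}\,\P(\exists n\ge1:T_n>u_n-h).
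\]
\end{thm}
The proof is in Appendix~\ref{app:any}. If each finite $u_n$ is on the lattice of $T_n$, the last event is $\{\exists n:T_n\ge u_n\}$. Since $T$ itself satisfies~\eqref{eq:known}, no valid bound can then be smaller than $2\tilde P_2(u)/e^2$, even for i.i.d.\ data.

Many boundaries in use are concave, and for these the factor disappears (Appendix~\ref{app:concave}).

\begin{thm}\label{thm:concave}
Under~\eqref{eq:known}, every real concave sequence $(u_n)_{n\ge1}$ with $u_1>B$ satisfies
\[
\P(\exists n\ge1:S_n\ge u_n)\ \le\ \P(\exists n\ge1:T_n>u_n-h).
\]
\end{thm}
Thus a concave boundary that is valid for the single walk $T$ becomes valid for the whole class once it is raised by $h$. For the mean, this adds $h/n$ to the radius.

\subsection{Comparison to Stitching and Mixtures}
Both classical methods are particular choices in~\eqref{eq:cert}. Taking
\[
f_n(x)=\sum_{n\le m\le N,\ u_m<\infty}\frac{\E(x+T_m-T_n-t_m)_+^2}{(u_m-t_m)^2},\qquad t_m<u_m,
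\]
gives $\tilde P_2(u)\le\sum_{n:u_n<\infty}\tilde P_{2,n}(u_n)$. If $u$ is finite only at the ends of geometric epochs, this is Theorem~2 of \citet{kz} for a common variance bound. (For unequal bounds $A_i$, let the law of $G_i$ depend on $i$. This comparison and the first inequality of Theorem~\ref{thm:any} are unchanged.) Taking $f_n(x)=\int_{(0,\infty)} e^{\lambda x}(\E e^{\lambda G})^{-n}\nu(d\lambda)$, whenever finite, gives the mixture bound with the best possible moment generating function.

Each choice can lose an unbounded factor. If only one $u_n$ is finite, the best mixture gives the Cram\'er--Chernoff bound, which has Talagrand's missing factor. For stitching with a fixed ratio $\eta>1$, let $m$ begin an epoch, let $0<c<B$, and take $u_n=cn$ for $n\ge m$ and $u_n=\infty$ before. With $I$ the rate function of $G$, one exponential gives $\tilde P_2(u)\le e^{-mI(c)}$. By Cram\'er's theorem, stitching charges at least $e^{-\eta mI(c/\eta)+o(m)}$ to that epoch, and $\eta I(c/\eta)<I(c)$.

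\subsection{Crossing Probabilities with Estimated Variance}
Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit-rate Poisson process $\Pi$. Put $W_k=\Gamma_{k+1}-k$ and
\[
\pi(b)=\P\big(W_k\ge b(k)\text{ for some integer }k\ge0\big).
\]
The martingale $t-\Pi(t)$ has jumps $-1$ and quadratic variation $\Pi(t)$, and $W_k$ is its supremum while the quadratic variation equals $k$. Our main result, proved in Appendix~\ref{app:exact}, is that this martingale is extremal for all concave boundaries.

\begin{thm}\label{thm:exact}
Let $b:[0,\infty)\to(0,\infty)$ be continuous and concave. Then
\[
\sup\ \P\big(\exists n\ge1:S_n\ge b(V_n)\big)\ =\ \pi(b),
\]
where the supremum is over all processes satisfying~\eqref{eq:emp}. It is approached by i.i.d.\ centered Bernoulli variables.
\end{thm}
For affine $b$, the upper bound is the exponential inequality of \citet{fan2015} and \citet{howard2021}. Concavity cannot be dropped (Section~\ref{sec:examples}), but dropping it costs only a constant (Appendix~\ref{app:emp-any}). For real $s>0$, let $\Gamma_s$ denote a gamma variable with shape $s$ and scale one.

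\begin{thm}\label{thm:emp-any}
Under~\eqref{eq:emp}, every $b:\{0,1,\ldots\}\to[0,\infty]$ satisfies
\begin{equation}\label{eq:46}
\P\big(\exists n\ge1,\ k\ge0:\ V_n\le k,\ S_n\ge b(k)\big)\ \le\ 46\,\pi(b).
\end{equation}
For a single threshold, and all real $v,x\ge0$,
\begin{equation}\label{eq:single}
\P(\exists n\ge1:V_n\le v,\ S_n\ge x)\ \le\ \frac{e^2}{2}\,\P(\Gamma_{v+1}\ge v+1+x).
\end{equation}
\end{thm}

\subsection{Computation of the Level}
The next result, proved in Appendix~\ref{app:cs}, gives a recursion for the first terms of $\pi(b)$ and an explicit bound on the rest. The bound is a Poisson version of the tangent approximation for Brownian motion \citep{lerche1986}.

\begin{prop}\label{prop:compute}
Let $b$ be positive and concave, and put $t_k=k+b(k)$. Then $\pi(b)=\sum_{k\ge0}\rho_k$, where
\[
\rho_k=\frac{t_k^ke^{-t_k}}{k!}-\sum_{j<k}\rho_j\frac{(t_k-t_j)^{k-j}e^{-(t_k-t_j)}}{(k-j)!}.
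\]
For $k\ge1$, we have $\rho_k\le\alpha_kt_k^{k-1}e^{-t_k}/k!$ with $\alpha_k=b(k)-k\{b(k)-b(k-1)\}$.
\end{prop}

\subsection{The Confidence Sequence for a Bounded Mean}
Let $Y_i\in[L,U]$ satisfy $\E[Y_i|\F_{i-1}]=\mu$. Write $\Ybar_n$ for the sample mean, with $\Ybar_0=U$, and set
\[
V_n=\sum_{i\le n}\frac{(Y_i-\Ybar_{i-1})^2}{(U-L)^2},\qquad \mu_n^\low=\Ybar_n-\frac{(U-L)\,b(V_n)}{n}.
\]

\begin{thm}\label{thm:cs}
Let $b:[0,\infty)\to(0,\infty)$ be continuous.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item If $b$ is concave and $\pi(b)\le\delta$, then $[\mu_n^\low,\infty)$ is a $1-\delta$ confidence sequence. For general $b$ the same holds with $b(\lceil V_n\rceil)$ in place of $b(V_n)$, provided $\pi(b)\le\delta/46$.
\item Let $[\ell_n,\infty)$ be any $1-\delta$ confidence sequence valid for all i.i.d.\ $\{L,U\}$-valued data. If $\ell_n\ge\mu_n^\low$ for all $n$ and all such samples, then $\pi(b)\le\delta$.
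\end{enumerate}
\end{thm}
The proof is in Appendix~\ref{app:cs}. A concave width can therefore be guaranteed at level $\delta$ \emph{if and only if} $\pi(b)\le\delta$. For i.i.d.\ data, $(U-L)^2V_n/n\to\mathrm{Var}(Y_1)$ almost surely, so the width adapts to the variance. Unlike Theorem~4 of \citet{kz}, the result needs neither independence nor equal variances, has no epochs, and spends none of $\delta$ on the variance. Applying it to $Y_i$ and $-Y_i$ at level $\delta/2$ gives two-sided intervals.

\section{Examples}\label{sec:examples}
\paragraph{Mixtures do not give Theorem~\ref{thm:exact}.}
Let $\psi(\lambda)=-\log(1-\lambda)-\lambda$ and $M(v,x)=\int_{(0,1)}e^{\lambda x-\psi(\lambda)v}\nu(d\lambda)$. The empirical Bernstein mixture method assigns the level $M(0,0)$ to any $b$ with $M(v,b(v))\ge1$ for all $v$. This includes stitching of lines, for which $\nu$ is discrete. Since $M(\Pi(t),t-\Pi(t))$ is a nonnegative martingale, $M(0,0)\ge\sum_k\rho_kM(k,b(k))$ for concave $b$, and all $\rho_k$ are positive. So $M(0,0)=\pi(b)$ forces $M(k,b(k))=1$ for every $k$. If $b$ is affine across three consecutive integers, strict convexity of the exponential then forces $\nu$ to be a point mass and $b$ to be affine. Hence every such mixture is strictly conservative on every non-affine concave boundary with such a straight piece.

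\paragraph{The constant $1$ requires concavity.}
Take $X_i\equiv0$ and a boundary equal to $0$ at one large index and $\infty$ elsewhere. By the central limit theorem, neither $e^2/2$ in Theorem~\ref{thm:any} nor $46$ in~\eqref{eq:46} can be replaced by a number below $2$.

Monotonicity does not restore the constant $1$ in~\eqref{eq:46}. If $b(0)=b(1)=d$ and $b(k)=\infty$ for $k\ge2$, then $\pi(b)=\phi(d):=e^{-d}(1+d/e)$. Take $d=1$ and $\widehat X_1=0$, and let $X_1\in\{1,-\varepsilon\}$ have mean zero. For $i\ge2$ let $X_i=r(\eta-\xi_i)$ and $\widehat X_i=r\eta$, where $r=\sqrt{1-\varepsilon^2}$ and the $\xi_i$ are independent Bernoulli$(\eta)$. As $\eta\to0$, the left side of~\eqref{eq:46} tends to
\[
\frac{\varepsilon+\phi((1+\varepsilon)/r)}{1+\varepsilon}=\phi(1)+(1-2e^{-1}-e^{-2})\,\varepsilon+O(\varepsilon^2),
\]
which exceeds $\pi(b)$ for small $\varepsilon>0$.

\section{Conclusion}\label{sec:conclusion}
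For concave boundaries, we determined the worst-case crossing probability exactly when the variance is estimated, and up to one lattice step when a variance bound is known. For all other boundaries we determined it up to a universal factor.

The best such factors remain open. They lie in $[2,e^2/2]$ for Theorem~\ref{thm:any} and in $[2,46]$ for~\eqref{eq:46}, where we have not optimized the constant. Our sharpness statements are one-sided, and the exact two-sided level is also open. Finally, Theorem~\ref{thm:cs} concerns guaranteed widths. It does not prevent another confidence sequence from being narrower on some samples and wider on others.

\appendix

\section{Proof of Theorem~\ref{thm:any}}\label{app:any}
By~\eqref{eq:onestep} and~\eqref{eq:cert}, $\min\{1,f_n(S_n)\}$, $1\le n\le N$, is a nonnegative supermartingale with initial mean at most $\E f_1(G)$. Ville's inequality gives $\P(\exists n\le N:S_n\ge u_n)\le\E f_1(G)$. Apply this to the sum stopped at the first $t\ge1$ with $S_t\ge\min_{t\le n\le N}u_n$, which still satisfies~\eqref{eq:known}. Letting $N\to\infty$ proves the first inequality.

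For the second inequality put $C=e^2/2$. We induct on time, allowing the walk to start from any measure with a log-concave tail. The main step is to remove the mass that crosses the boundary while keeping the tail log-concave.

Let $\cQ$ be the set of positive, strictly decreasing, log-concave sequences on $\mathbb Z$. They decay at least geometrically at $+\infty$. Let $\cC_0\subset\cC$ consist of the finite nonnegative combinations of the functions $(x-t)_+^2$. For $f$ of polynomial growth that vanishes near $-\infty$, and $Q$ decaying geometrically at $+\infty$, write
\[
\ip fQ=\sum_k\{f(k)-f(k-1)\}Q(k)=\sum_kf(k)\{Q(k)-Q(k+1)\}.
\]
Put $q_\theta(x)=(1+\theta x)_+^2$ and $R_r(k)=r^{-k}$. For integers $j\ge1$ let $I_j=[1+2/j,\,1+2/(j-1)]$, with $I_1=[3,\infty)$.

\begin{lem}\label{lem:geom}
For $r\in I_j$ put $w=j(r-1)-1$, so that $1\le w\le r$. Then
\[
c(r):=\min_{\theta>0}\ip{q_\theta}{R_r}=\frac{r^{j+1}}{r+w^2},\quad\text{attained at}\quad\theta_r=\frac{(r-1)w}{r+w^2}\in\Big[\frac1{j+1},\frac1j\Big].
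\]
On $I_j$, $\theta_r$ is strictly increasing, $c\ge1$, $c'\le0$, and $c(r)-rc'(r)/j<C$.
\end{lem}
\begin{proof}
For $1/(j+1)\le\theta\le1/j$, the mean and variance of a geometric variable give
\[
\ip{q_\theta}{R_r}=r^j\Big\{\Big(1-\frac{\theta w}{r-1}\Big)^2+\frac{\theta^2r}{(r-1)^2}\Big\}.
\]
This quadratic is stationary at $\theta_r$, where it has the stated value. We have $j\theta_r=(w^2+w)/(w^2+r)\le1$ and $(j+1)\theta_r=(w^2+rw)/(w^2+r)\ge1$. As $\theta\mapsto\ip{q_\theta}{R_r}$ is convex and $C^1$ on $(0,\infty)$, the minimum is global. It is at least $1$ because $q_\theta\ge1$ on $[0,\infty)$. Next, $1/(j\theta_r)=1+(r-w)/(w^2+w)$, where $w$ is increasing and $r-w=2-(j-1)(r-1)$ is nonincreasing and positive inside $I_j$. So $\theta_r$ is strictly increasing.

Differentiation gives
\[
\beta:=-\frac{rc'(r)}{c(r)}=\frac{w^2+w-1-j(w-1)^2}{r+w^2}.
\]
Since $j(w-1)\le j(r-1)=w+1$, we have $\beta>0$. With $z=w-1\ge0$ and $r=1+(2+z)/j$,
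\[
(3-5\beta)(r+w^2)=(5j-2)z^2-9z+1+\frac{6+3z}{j}\ \ge\ 3jz^2-9z+1+\frac6j\ >\ 0,
\]
because the last quadratic has discriminant $9-12j$. Hence $\beta\le3/5$. With $n=j+1$,
\[
c(r)\Big(1+\frac\beta j\Big)\le c\Big(1+\frac2j\Big)\Big(1+\frac3{5j}\Big)=\frac12\Big(\frac{n+1}{n-1}\Big)^n\Big(1-\frac2{5n}\Big).
\]
For $n=2$ this is $3.6<C$. For $n\ge3$ it is below $C$ because $n\log\frac{n+1}{n-1}\le2+\frac2{3(n^2-1)}<2+\frac2{5n}$.
\end{proof}

\begin{lem}\label{lem:remove}
Let $Q\in\cQ$ and $0\le m<Q(0)$. There is $Q'\in\cQ$ with $Q'(k)\le Q(k)-m$ for $k\le0$, with equality at $0$, that has the following property. For each $g\in\cC_0$ there is $f\in\cC_0$ with
\begin{equation}\label{eq:remove}
f\ge g\text{ on }(-\infty,0],\qquad f(0)=g(0),\qquad\ip fQ\le\ip g{Q'}+Cm\,g(0).
\end{equation}
\end{lem}
\begin{proof}
The case $m=0$ is trivial. Normalize $Q(0)=1$. By log-concavity, $Q\le R:=R_{r_0}$ for some $r_0>1$. Choose $j$ so that $r_0\in I_j$ is not the right endpoint. We first treat the values of $m$ given by
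\begin{equation}\label{eq:m}
1-m=\frac{r_0^j-1}{r^j-1},\qquad r\in I_j,\ r>r_0 .
\end{equation}

\emph{Step 1: construction.} Let $Q'=\min\{Q-m,(1-m)R_r\}$ on $k\le0$ and $Q'=(1-m)R_r$ on $k\ge0$. Subtracting a positive constant preserves log-concavity where the result is positive, and so does taking a minimum. At $k=0$ we have $Q'(-1)Q'(1)\le(1-m)^2=Q'(0)^2$. So $Q'\in\cQ$.

Define $R'$ from $R$ in the same way. By~\eqref{eq:m}, the log-concave sequence $R-m$ and the log-linear sequence $(1-m)R_r$ agree at $-j$ and $0$. Hence $R'=R-m$ on $k\le-j$ and $R'=(1-m)R_r$ on $k\ge-j$.

\emph{Step 2: the geometric case.} Put $\kappa=c(r_0)-(1-m)c(r)$. Along~\eqref{eq:m}, $\kappa$ vanishes at $m=0$, and Lemma~\ref{lem:geom} gives
\[
\frac{d\kappa}{dm}=c(r)-(1-r^{-j})\frac{rc'(r)}j\in[1,C].
\]
Thus $m\le\kappa\le Cm$. Write $\theta_0=\theta_{r_0}$. We claim that
\begin{equation}\label{eq:geomclaim}
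\ip{q_{\min(\theta,\theta_0)}}{R}\le\ip{q_\theta}{R'}+\kappa\qquad(\theta>0).
\end{equation}
If $\theta\ge\theta_0$, then $q_\theta$ vanishes on $k\le-j-1$, so $\ip{q_\theta}{R'}=(1-m)\ip{q_\theta}{R_r}\ge(1-m)c(r)$. This is~\eqref{eq:geomclaim}.

For $\theta<\theta_0$, consider $D(t)=\ip{(\cdot-t)_+^2}{R-R'}-\kappa t^2$ on $t\le-j$. The signed measure with tail $R-R'$ is supported on $k\ge-j$ and has total mass $m$. So $D$ is a quadratic with leading coefficient $m-\kappa\le0$, and it is concave. The minimizing properties of $\theta_0$ and $\theta_r$ give $D(-1/\theta_0)\le0\le D(-1/\theta_r)$. Since $-1/\theta_0<-1/\theta_r\le-j$, concavity gives $D\le0$ to the left of $-1/\theta_0$. This proves~\eqref{eq:geomclaim}.

\emph{Step 3: general $Q$.} Let $\Delta=R-Q$ on $k\le0$ and $\Delta=0$ on $k\ge0$. The log-concave sequence $Q/R$ is maximal at $0$, so $\Delta=R(1-Q/R)$ is nonnegative and nonincreasing on $k\le0$. By construction, $Q\le R-\Delta$ and $Q'\ge R'-\Delta$. For $g=q_\theta$ take $f=q_{\min(\theta,\theta_0)}$. Then $f\ge g$ on $(-\infty,0]$, so $\ip f\Delta\ge\ip g\Delta$ and
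\[
\ip fQ\le\ip fR-\ip f\Delta\le\ip g{R'}+Cm-\ip g\Delta\le\ip g{Q'}+Cm .
\]
For $g=(\cdot-t)_+^2$ with $t\ge0$ take $f=0$. Linearity gives~\eqref{eq:remove} on all of $\cC_0$.

\emph{Step 4: all $m$.} Property~\eqref{eq:remove} composes: removing $m_1$ and then $m_2$ removes $m_1+m_2$. When $r$ reaches the right endpoint of $I_j$, we have $Q'\le Q'(0)R_r$ with $r\in I_{j-1}$, so we can repeat the construction with $j-1$. For $j=1$, \eqref{eq:m} covers every fraction in $(0,1)$ of the remaining value at $0$. So every $m<Q(0)$ is reached in finitely many steps.
\end{proof}

\begin{proof}[Proof of the second inequality]
At time $n$ use the coordinate $(x+na)/h$. Then $T_n$ becomes a sum $Z_n$ of Bernoulli$(p)$ variables, $p=a/h$. The event $T_n>u_n-h$ becomes $Z_n\ge k_n:=\lfloor(u_n+na)/h\rfloor$. Set $k_0=\infty$ and
\[
Pf(x)=(1-p)f(x)+pf(x+1),\qquad P^*Q(k)=(1-p)Q(k)+pQ(k-1).
\]
Then $\ip{Pf}Q=\ip f{P^*Q}$. Also $P^*\cQ\subset\cQ$, because $P^*Q(k+1)/P^*Q(k)$ lies between $Q(k+1)/Q(k)$ and $Q(k)/Q(k-1)$.

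Fix $N$ and define convex sets $\cK_n\subset\cC_0$ backwards from $\cK_{N+1}=\{0\}$. If $k_n=\infty$, let $\cK_n=P\cK_{n+1}$. Otherwise let $\mathcal M_n$ be the set of $f\in\cC_0$ that dominate some member of $P\cK_{n+1}$ on $(-\infty,k_n]$, and let $\cK_n=\{f\in\mathcal M_n:f(k_n)\ge1\}$. Every $f\in\cK_0$ arises from a sequence satisfying~\eqref{eq:cert}, with $f(0)=\E f_1(G)$.

Let $H_n(k)$ be the probability that the walk started from $k$ at time $n$ has $Z_i\ge k_i$ for some $n\le i\le N$. We claim that
\begin{equation}\label{eq:induct}
\inf_{f\in\cK_n}\ip fQ\le C\ip{H_n}Q\qquad\text{for all }Q\in\cQ .
\end{equation}
This is trivial for $n=N+1$, and it passes from $n+1$ to $n$ through $P^*$ when $k_n=\infty$. Otherwise translate so that $k_n=0$, and let
\[
J(y)=\inf\{\ip fQ:f\in\mathcal M_n,\ f(0)\ge y\},\qquad y\in\R .
\]
The function $J$ is finite, convex and nondecreasing. Choose $r_0$ with $Q\le Q(0)R_{r_0}$. Adding multiples of $q_{\theta_{r_0}}$ shows that the slopes of $J$ are at most $c(r_0)Q(0)<CQ(0)$. So $J$ has a subgradient $Cm$ at $y=1$ with $0\le m<Q(0)$. Take $Q'$ from Lemma~\ref{lem:remove}. For $g\in P\cK_{n+1}$, the function $f$ in~\eqref{eq:remove} belongs to $\mathcal M_n$, and
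\[
J(1)\le J(f(0))-Cm\{f(0)-1\}\le\ip g{Q'}+Cm .
\]
Minimizing over $g$ and applying the induction hypothesis to $P^*Q'$ gives $J(1)\le C\{\ip{PH_{n+1}}{Q'}+m\}$. The increments of $H_n$ are nonnegative, vanish for $k>0$, and sum to one. Hence
\[
\ip{PH_{n+1}}{Q'}\le\ip{H_n}{Q'}\le\ip{H_n}Q-m,
\]
which proves~\eqref{eq:induct}.

Finally take $n=0$ and $Q(k)=\min\{e^{-\varepsilon k},e^{-k/\varepsilon}\}$ with $0<\varepsilon<1$. Then $f(0)\le\ip fQ$ for $f\in\cC_0$. Only finitely many increments of $H_0$ are nonzero, so $\ip{H_0}Q\to H_0(0)$ as $\varepsilon\to0$. Since $H_0(0)\le\P(\exists n:T_n>u_n-h)$ for every $N$, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:concave}}\label{app:concave}
Let $c_n=u_{n+1}-u_n$, which is nonincreasing. If some $c_n\le0$, then $u$ is bounded above and the right side is $1$. If all $c_n\ge B$, the left side is $0$. Otherwise let $n_0$ be the first index with $c_{n_0}<B$. Both $S_n$ and $T_n$ are at most $nB<u_n$ for $n\le n_0$.

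We may assume that $c_n$ is constant for $n\ge N$, for some $N\ge n_0$. Indeed, continuing $u$ linearly from $N$ raises it and leaves it unchanged up to time $N$, and we can then let $N\to\infty$.

For $n\ge n_0$ let $\lambda_n>0$ solve $\E e^{\lambda_n(G-c_n)}=1$. It is nonincreasing in $n$. Let $\cC_\lambda$ be the set of $F\in\cC$ for which $e^{-\lambda z}F'(z)$ is nonincreasing. These cones grow with $\lambda$ and are invariant under translation. For $F\in\cC_\lambda$, integration gives
\begin{equation}\label{eq:tangent}
F(z)\le\cT_yF(z):=F(y)+F'(y)\frac{e^{\lambda(z-y)}-1}{\lambda}\qquad(y,z\in\R).
\end{equation}

We construct $F_n\in\cC_{\lambda_n}$ with $F_n(0)=1$ and
\begin{equation}\label{eq:harm}
F_n(z)\ge\E F_{n+1}(z+G-c_n),\quad\text{with equality for }z\le-h .
\end{equation}
For $n\ge N$ take $F_n(z)=e^{\lambda_Nz}$. For $n_0\le n<N$ write $F=F_{n+1}$, $\lambda=\lambda_n$ and $\xi=G-c_n$, with values $\xi_-$ and $\xi_+=\xi_-+h$. Put $\bar F(z)=\E F(z+\xi)$, so $F,\bar F\in\cC_\lambda$. Since $\E e^{\lambda\xi}=1$, we have $\E\cT_yF(\xi)=\cT_yF(0)$ for every fixed $y$. By~\eqref{eq:tangent},
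\begin{align*}
\cT_0\bar F(0)&=\E F(\xi)\le\E\cT_0F(\xi)=1,\\
\cT_{-h}\bar F(0)&=\E\big[\cT_{\xi-h}F(\xi)\big]\ge\E\cT_{\xi_-}F(\xi)=\cT_{\xi_-}F(0)\ge1 .
\end{align*}
In the second line, the two integrands agree at $\xi_+$, and at $\xi_-$ we used $\cT_{\xi_--h}F(\xi_-)\ge F(\xi_-)$. By continuity, $\cT_y\bar F(0)=1$ for some $y\in[-h,0]$. Let $F_n=\bar F$ on $(-\infty,y]$ and $F_n=\cT_y\bar F$ on $[y,\infty)$. Its derivative is convex because $\bar F''(y-)\le\lambda\bar F'(y)$. So $F_n\in\cC_\lambda$, and \eqref{eq:harm} follows from~\eqref{eq:tangent}.

By~\eqref{eq:onestep} and~\eqref{eq:harm}, $F_n(S_n-u_n)$, $n\ge n_0$, is a nonnegative supermartingale. Ville's inequality and repeated use of~\eqref{eq:onestep} give
\[
\P(\exists n:S_n\ge u_n)\le\E F_{n_0}(T_{n_0}-u_{n_0}).
\]
Let $\sigma=\inf\{n\ge n_0:T_n>u_n-h\}$. The process $F_n(T_n-u_n)$ stopped at $\sigma$ is a martingale by~\eqref{eq:harm}. It is bounded by $1$, because $T_{n_0}<u_{n_0}$ and a step from below $u_n-h$ ends below $u_{n+1}$. On $\{\sigma=\infty\}$ it tends to $0$ by the law of large numbers. So its mean is at most $\P(\sigma<\infty)$. \qed

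\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}
We prove the upper bound here and the lower bound in Appendix~\ref{app:cs}. Following the verification method of \citet{dubins1965}, we show that the crossing probability of the Poisson martingale is a supermartingale along every process satisfying~\eqref{eq:emp}.

A positive concave $b$ is nondecreasing. If it is eventually constant, then $\pi(b)=1$. Otherwise, replacing $b$ beyond $N$ by a tangent line does not increase $\pi(b)$ and does not affect crossings with $V_n\le N$. So it suffices to treat the class $\mathcal B$ of concave $b:[0,\infty)\to\R$ that are affine with a slope $c>0$ on some $[N,\infty)$. For $b\in\mathcal B$ define
\[
f(v,x)=f^b(v,x)=\P\big(\exists k\ge0:x+W_k\ge b(v+k)\big).
\]
This function is nonincreasing in $v$ and nondecreasing in $x$. It equals $1$ for $x\ge b(v)$ and tends to $0$ as $x\to-\infty$. Conditioning on $\Gamma_1$ gives
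\[
f(v,x)=e^{x-b(v)}+\int_x^{b(v)}e^{x-t}f(v+1,t-1)\,dt\qquad(x\le b(v)).
\]
Hence $f(v,\cdot)$ is smooth on $(-\infty,b(v)]$, with one-sided derivatives at the endpoint, and there
\begin{equation}\label{eq:ode}
f_x(v,x)=f(v,x)-f(v+1,x-1).
\end{equation}
For $v\ge N$ and $x\le b(v)$ we have $f(v,x)=e^{\lambda_*(x-b(v))}$, where $\lambda_*\in(0,1)$ solves $-\log(1-\lambda_*)=(1+c)\lambda_*$. This follows by stopping the martingale $\exp[\lambda_*\{t-(1+c)\Pi(t)\}]$, which has no upward jumps and tends to $0$.

\begin{lem}\label{lem:logconvex}
The function $\kappa(v)=f_x(v,b(v))$ is nonincreasing. For each $v$, $f_x(v,\cdot)$ is positive, nondecreasing and log-convex on $(-\infty,b(v)]$.
\end{lem}
\begin{proof}
By concavity of $b$, the quantity
\[
1-f(v,b(v)-d)=\P\big(W_k<d+b(v+k)-b(v)\text{ for all }k\big)
\]
is nonincreasing in $v$. Divide by $d$ and let $d\downarrow0$ to get the first claim.

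The second claim holds for $v\ge N$. Assume it at $v+1$. Put $\beta=b(v)$, $\beta'=b(v+1)+1$ and $q(t)=f_x(v+1,t-1)$ for $t\le\beta'$. By~\eqref{eq:ode}, $\kappa(v)=\int_\beta^{\beta'}q>0$. Let $\omega=q'(\beta)/q(\beta)\ge0$. Log-convexity gives $q'\ge\omega q$ on $[\beta,\beta']$, so
\[
\kappa(v)\ge\kappa(v+1)=q(\beta')\ge q(\beta)+\omega\kappa(v).
\]
Thus $\lambda:=1-q(\beta)/\kappa(v)$ lies in $[\omega,1)$. Let $\tilde q=q$ on $(-\infty,\beta]$ and $\tilde q(t)=q(\beta)e^{\lambda(t-\beta)}$ for $t>\beta$. Then $\tilde q$ is positive, nondecreasing and log-convex. On $(-\infty,\beta]$, both $f_x(v,\cdot)$ and $x\mapsto\E\tilde q(x+\Gamma_1)$ solve $y'=y-q$ with $y(\beta)=\kappa(v)$. So they coincide, and the three properties are preserved under mixtures.
\end{proof}

For $w\in(0,1]$ define the level curve $b_w(v)\le b(v)$ by $f(v,b_w(v))=w$. Put $p(v,w)=f_x(v,b_w(v))$, so that $\partial_wb_w(v)=1/p(v,w)$.

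\begin{lem}\label{lem:levels}
Each $b_w$ belongs to $\mathcal B$. The function $p(v,w)$ is nonincreasing in $v$, and it is nondecreasing and convex in $w$.
\end{lem}
\begin{proof}
For each $K$, the constraints $x+W_k<b(v+k)$, $k\le K$, define a convex set in $(v,x)$ and the exponential spacings. Marginals of log-concave functions are log-concave \citep{prekopa1973}. Letting $K\to\infty$ shows that $1-f$ is jointly log-concave. For $w<1$, the set $\{f\le w\}=\{x\le b_w(v)\}$ is therefore convex, so $b_w$ is concave. Also $b_1=b$, and $b_w=b+\lambda_*^{-1}\log w$ on $[N,\infty)$.

Next, $f(v,x)=wf^{b_w}(v,x)$ for $x\le b_w(v)$. This is clear for $v\ge N$. It passes from $v+1$ to $v$ because both sides solve~\eqref{eq:ode} and equal $w$ at $b_w(v)$. The first part of Lemma~\ref{lem:logconvex}, applied to $b_w$, now shows that $p(\cdot,w)$ is nonincreasing. Finally, $\partial_wp=f_{xx}/f_x$ is nonnegative and nondecreasing by the second part.
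\end{proof}

\begin{lem}\label{lem:key}
For $x\le b(v)$ and $y\ge-1$, we have $f(v+y^2,x+y)\le f(v,x)+yf_x(v,x)$.
\end{lem}
\begin{proof}
Write $w=f(v,x)$, $p=p(v,w)$ and $\lambda=\partial_wp(v,w)$. By~\eqref{eq:ode} and its derivative in $x$,
\[
b_{w-p}(v+1)=x-1,\qquad p(v+1,w-p)=(1-\lambda)p .
\]
In particular $0\le\lambda<1$.

\emph{Negative $y$.} A convex function lies above its tangents and below its chords. Since $p(v+1,w)\le p$, this gives
\[
p(v+1,w-sp)\ \le\ (1-\lambda s)p\ \le\ p(v,w-sp)\qquad(0\le s\le1).
\]
Put $I(r)=\int_0^r(1-\lambda s)^{-1}ds$. Integrating $\partial_wb_w=1/p(\cdot,w)$ yields, for $0\le r\le1$,
\begin{equation}\label{eq:twolevels}
b_{w-rp}(v)\ge x-I(r),\qquad b_{w-rp}(v+1)\ge x-1+I(1)-I(r).
\end{equation}
The power series $I(r)-r=\sum_{k\ge2}\lambda^{k-1}r^k/k$ shows that $I(r)-r\le r^2\{I(1)-1\}$, which is the elementary inequality of \citet{fan2015}. By concavity of the level curve,
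\[
b_{w-rp}(v+r^2)\ge x-I(r)+r^2\{I(1)-1\}\ge x-r .
\]
This is the claim for $y=-r$.

\emph{Positive $y$.} Concavity and~\eqref{eq:twolevels} with $r=0$ give a bound on the right derivative, valid at every $(v,w)$:
\begin{equation}\label{eq:slope}
\partial_v^+b_w(v)\ge b_w(v+1)-b_w(v)\ge I(1)-1\ge\tfrac12\partial_wp(v,w).
\end{equation}
We may assume $w+yp<1$. For $0\le r\le y$ put $v_r=v+r^2$, $w_r=w+rp$, $\lambda_r=\partial_wp(v_r,w_r)$ and $\Xi(r)=b_{w_r}(v_r)$. Lemma~\ref{lem:levels} gives
\[
p(v_r,w_r)\le p(v_r,w)+rp\lambda_r\le p(1+r\lambda_r).
\]
For $s>r$, since $1/p(v,w)$ is nondecreasing in $v$,
\[
\Xi(s)-\Xi(r)\ge\{b_{w_r}(v_s)-b_{w_r}(v_r)\}+\{b_{w_s}(v_r)-b_{w_r}(v_r)\}.
\]
So, by~\eqref{eq:slope}, the lower right derivative of $\Xi$ is at least $r\lambda_r+(1+r\lambda_r)^{-1}\ge1$. As $\Xi$ is nondecreasing, $\Xi(y)\ge\Xi(0)+y=x+y$. This is the claim.
\end{proof}

We now show that $f(V_n,S_n)$ is a supermartingale. Condition on $\F_{n-1}$, and write $(v,x)=(V_{n-1},S_{n-1})$, $d=\widehat X_n$ and $X=X_n$. There is nothing to prove if $x\ge b(v)$. Otherwise put $d'=\min\{d,b(v)-x\}$ and $z=x+d'$. Then
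\begin{equation}\label{eq:center}
f\big(v+(X-d)^2,x+X\big)\le f(v,z)+(X-d')f_x(v,z).
\end{equation}
If $d'=d$, this is Lemma~\ref{lem:key}. If $d'<d$ and $X\ge d'$, the right side is at least $1$. If $X<d'<d$, then $-1\le X-d<X-d'<0$, and \eqref{eq:center} follows from Lemma~\ref{lem:key} with $y=X-d'$ and monotonicity in $v$. The conditional mean of the right side of~\eqref{eq:center} is at most $f(v,z)-d'f_x(v,z)$. This is at most $f(v,x)$, by convexity of $f(v,\cdot)$ on $(-\infty,b(v)]$. Ville's inequality now bounds the crossing probability by $f(0,0)=\pi(b)$. \qed

\section{Proof of Theorem~\ref{thm:emp-any}}\label{app:emp-any}
Write $\gamma_s$ for a variable distributed as $\Gamma_s-s$, with $\gamma_0=0$. The first lemma extends the inequality of \citet{fan2015} from exponentials to the functions that generate $\cC$.

\begin{lem}\label{lem:gamma}
If $g\in\cC$ has at most quadratic growth and $y\ge-1$, then $g(y)\le\E[g(\gamma_{y^2})+yg'(\gamma_{y^2})]$.
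\end{lem}
\begin{proof}
It suffices to take $g(x)=(x-t)_+^2$ and $y\ne0$. Put $\gamma=\gamma_{y^2}$, $M_i(t)=\E(\gamma-t)_+^i$ and $L_i(t)=\E(t-\gamma)_+^i$. Since $\gamma$ has mean $0$ and variance $y^2$, the right side is
\[
\Lambda(t)=M_2(t)+2yM_1(t)=(y-t)^2+2yL_1(t)-L_2(t).
\]

Let $y<0$. For $t\le-y^2$ we have $L_1=L_2=0$, so $\Lambda(t)=(y-t)^2\ge g(y)$. For $t\ge-y^2\ge y$ we need $\Lambda(t)\ge0$. The gamma density with shape $y^2\le1$ is log-convex, so $M_2$ is log-convex on $[-y^2,\infty)$. Hence $2M_1/M_2=-(\log M_2)'$ is nonincreasing there, and $\Lambda(t)\ge0$ follows from $\Lambda(-y^2)\ge0$.

Let $y>0$. Then $\Lambda\ge0$, which settles $t\ge y$ and shows that $2yL_1(y)\ge L_2(y)$. The gamma distribution function is log-concave, since the density is either log-concave or decreasing on its support. So its iterated integral $L_2$ is log-concave, and $2L_1/L_2=(\log L_2)'$ is nonincreasing on $t>-y^2$. Thus $2yL_1(t)\ge L_2(t)$ for all $t\le y$.
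\end{proof}

Fix a real $k\ge0$ and such a $g$. With independent summands, define
\[
F(v,x)=\E g(x+\Gamma_1+\gamma_{k-v})\ \text{ for }v\le k,\qquad F(v,x)=0\ \text{ for }v>k .
\]
This function is convex and nondecreasing in $x$, and it is nonincreasing in $v$ by Jensen's inequality. It satisfies $F(v+y^2,x+y)\le F(v,x)+yF_x(v,x)$ for $y\ge-1$. If $v+y^2\le k$, this is Lemma~\ref{lem:gamma} applied to $F(v+y^2,x+\cdot)$. Otherwise it follows from $0\le F_x\le F$, which holds because $\E(g-g')(z+\Gamma_1)=g(z)\ge0$. Expanding at $x+\widehat X_n$ as in~\eqref{eq:center} shows that $F(V_n,S_n)$ is a nonnegative supermartingale. Its initial value is $\E g(W_k)$, where $W_k=\Gamma_{k+1}-k$.

\begin{proof}[Proof of~\eqref{eq:single}]
Take $k=v$ and $g(z)=\{1+\lambda(z-x-1)/2\}_+^2$, where $\lambda$ is the hazard rate of $W_v$ at $x+1$. On the event in~\eqref{eq:single}, the supermartingale reaches $\E g(x+\Gamma_1)\ge g(x+1)=1$. The tail of $W_v$ is log-concave, so $\P(W_v\ge x+1+s)\le e^{-\lambda s}\P(W_v\ge x+1)$ for all real $s$. Integrating against $g'$ gives $\E g(W_v)\le(e^2/2)\P(W_v\ge x+1)$.
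\end{proof}

\begin{proof}[Proof of~\eqref{eq:46}]
Write $b_k=b(k)$. By monotone convergence we may restrict both sides to $k\le K$. Indices with an infinite boundary value are ignored below.

\emph{Step 1: making $b_k/k$ nonincreasing.} Put $b_0^*=b_0$ and $b_k^*=k\min_{1\le j\le k}b_j/j\le b_k$. We claim that $\pi(b^*)\le2\pi(b)$. Condition on the event that $k\ge1$ is the last index with $W_k\ge b_k^*$, and let $j$ attain the minimum. This event depends only on $\Gamma_{k+1},\Gamma_{k+2},\ldots$, given which $\Gamma_1,\ldots,\Gamma_k$ are uniform order statistics on $[0,\Gamma_{k+1}]$. So $\Gamma_{j+1}\ge(j/k)\Gamma_{k+1}\ge j+b_j$ with conditional probability $\P(\mathrm{Bin}(k,j/k)\le j)$. This is at least $1/2$, because an integer binomial mean is a median \citep{kaas1980}. The case $k=0$ is immediate, and the claim follows. It now suffices to prove~\eqref{eq:46} with constant $23$ when $b_k/k$ is nonincreasing.

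\emph{Step 2: density bounds.} The density $\varphi_k$ of $W_k$ satisfies $(\log\varphi_k)'(x)=-x/(k+x)$. For $k\ge1$ and $x\ge0$, this and $k!\le ek^{k+1/2}e^{-k}$ give $\varphi_k(x)\ge e^{-x^2/(2k)}/(e\sqrt k)$. Hence $\P(W_k\ge\sqrt k)>0.14>1/23$, and we may assume $b_k\ge\sqrt k$ for all $k$.

Put $\lambda_0=1$ and $\lambda_k=b_k/(k+b_k)$, a nonincreasing sequence. Log-concavity, and the bound $(\log\varphi_k)''\ge-k/(k+b_k)^2\ge-\lambda_k^2$ on $[b_k,\infty)$, give
\[
\varphi_k(b_k+s/\lambda_k)\le\varphi_k(b_k)e^{-s}\ \ (s\in\R),\qquad
\varphi_k(b_k+s/\lambda_k)\ge\varphi_k(b_k)e^{-s-s^2/2}\ \ (s\ge0).
\]
Since $\int_0^1e^{-s-s^2/2}ds>0.56$, the event $E_k=\{0\le\lambda_k(W_k-b_k)\le1\}$ has probability at least $0.56\,\varphi_k(b_k)/\lambda_k$.

\emph{Step 3: second moment.} We adapt the capacity argument of \citet{bpp1995}. Stop at the first $n$ such that $V_n\le j$ and $S_n\ge b_j$ for some $j\le K$. Let $m_j$ be the probability that we stop and that $j$ is the least such index. The left side of~\eqref{eq:46} is $m=\sum_jm_j$, and we may assume $m>0$.

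Fix $k$, let $\zeta$ be an independent uniform variable on $[0,1]$, and take $g(x)=\E[1+\{\lambda_k(x-b_k)+\zeta\}/2]_+^2$. Optional stopping for $F(V_n,S_n)$, followed by Step 2, gives
\[
\sum_{j\le k}m_j\,\E g(b_j+W_k-W_j)\le\E g(W_k)\le\frac{e^2}2(e-1)\frac{\varphi_k(b_k)}{\lambda_k}\le11.5\,\P(E_k).
\]
Let $j\le k$. Given $E_j$, the variable $W_j-b_j$ has a decreasing density on $[0,1/\lambda_j]$, so it is stochastically smaller than $\zeta/\lambda_k$. It is independent of $W_k-W_j$. Therefore
\[
\P(E_k|E_j)\le\P(b_j+\zeta/\lambda_k+W_k-W_j\ge b_k)\le\E g(b_j+W_k-W_j).
\]
The variable $Z=\sum_km_k\mathbf 1_{E_k}/\P(E_k)$ thus satisfies $\E Z=m$ and
\[
\E Z^2\le2\sum_km_k\sum_{j\le k}m_j\frac{\P(E_k|E_j)}{\P(E_k)}\le23\,m .
\]
By the Cauchy--Schwarz inequality, $\pi(b)\ge\P(Z>0)\ge m/23$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:cs} and Proposition~\ref{prop:compute}}\label{app:cs}
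\begin{proof}[Proof of Theorem~\ref{thm:cs} and of the lower bound in Theorem~\ref{thm:exact}]
The variables $X_i=(Y_i-\mu)/(U-L)$ and $\widehat X_i=(\Ybar_{i-1}-\mu)/(U-L)$ satisfy~\eqref{eq:emp}. The event $\mu<\mu_n^\low$ is $S_n>b(V_n)$. So part (a) follows from the upper bounds in Theorems~\ref{thm:exact} and~\ref{thm:emp-any}.

For the converse take $L=0$, $U=1$ and $Y_i=1-\xi_i$, with $\xi_i$ i.i.d.\ Bernoulli$(\varepsilon)$. Let $\tau_1<\tau_2<\cdots$ be the indices with $\xi_i=1$, and put $n_k=\tau_{k+1}-1$. As $\varepsilon\to0$, the variables $\varepsilon\tau_k$ converge jointly in law to $\Gamma_k$. We have $S_{n_k}=\varepsilon n_k-k$. For $i\le n_k$ we have $0\le1-\Ybar_{i-1}\le k/\tau_1$, so
\[
|V_{n_k}-k|\le\frac{2k^2}{\tau_1}+\frac{k^2\tau_{k+1}}{\tau_1^2}\to0\quad\text{in probability}.
\]
Thus $(S_{n_k},V_{n_k})_{k\le K}$ converges in law to $(W_k,k)_{k\le K}$ for each $K$, and $\P(n_0\ge1)\to1$. Since $b$ is continuous and each $W_k$ has a density,
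\[
\liminf_{\varepsilon\to0}\P\big(\exists n\ge1:S_n>b(V_n)\big)\ge\pi(b).
\]
This is the lower bound in Theorem~\ref{thm:exact}. On the same event $\mu<\mu_n^\low\le\ell_n$, which proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compute}]
Almost surely, $W_k\ge b(k)$ if and only if $\Pi(t_k)\le k$. Since $t_k$ is increasing, $\Pi(t_k)=k$ at the first such index. So $\pi(b)=\sum_k\rho_k$ with
\[
\rho_k=\P\big(\Pi(t_k)=k,\ \Pi(t_j)>j\text{ for all }j<k\big).
\]
Splitting $\{\Pi(t_k)=k\}$ according to the first index gives the recursion.

For the bound, replace $t_j$, $j\le k$, by $t_j'=\alpha_k+j(t_k-t_{k-1})$. Then $t_k'=t_k$, and $t_j'\ge t_j$ by concavity, so $\rho_k$ can only increase. For the affine sequence, Abel's identity
\[
\sum_{j\le i}\binom ij\alpha_k(t_j')^{j-1}(t_i'-t_j')^{i-j}=(t_i')^i
\]
shows that the recursion is solved by $\alpha_k(t_j')^{j-1}e^{-t_j'}/j!$. Taking $j=k$ completes the proof.
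\end{proof}

\end{document}
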